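\documentclass[prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[breaklinks=true]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\er}[1]{Eq.~\eqref{#1}}
\newcommand{\Nun}{N^l_{\rm unst}}

\begin{document}
\title{Unstable Nambu-Goldstone modes in general background fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nambu-Goldstone (NG) modes of 0-form and higher-form symmetries pair up in magnetic backgrounds and become unstable in electric ones. A counting rule is known in each case. We count the unstable NG modes when both backgrounds are present. The count is governed by the correlator of broken symmetry generators placed on a moving wall. Our rule holds for every constant background and for all positive two-derivative kinetic terms outside an explicit set of measure zero. For a Lorentz-invariant kinetic term with decoupled longitudinal fields, as for 0-form symmetries, we obtain a formula without exceptions that involves only ranks. Besides the known growth rate $k^{1/2}$, we find the rates $k^{m/(m+1)}$, $k$, and $k^{1+1/m}$ with integer $m$. The rule for electric backgrounds survives as an upper bound, which is saturated at long wavelengths by arbitrarily weak friction.
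\end{abstract}

\maketitle

\section{Introduction}
The low-energy spectrum of a phase with broken continuous symmetries is largely fixed by the algebra of the broken generators. With Lorentz invariance, each generator of an ordinary internal symmetry yields one Nambu-Goldstone (NG) mode~\cite{NJL,GSW}. Without it, generators whose commutator has an expectation value pair up, and each pair yields a single type-B mode~\cite{NC,WM,Hidaka}. Pairing for spacetime symmetries is still being explored~\cite{Glod}.

The same ideas apply to higher-form symmetries~\cite{GKSW}, whose NG modes include the photon. Hidaka, Hirono, and Yokokura~\cite{HHY} treated backgrounds whose field strengths have only spatial components, which we call magnetic. They showed that $\frac12\rank\rho^0$ modes become gapped, where $\rho^0$ is the matrix of equal-time commutators of the broken generators.

Electric backgrounds, whose field strengths carry a time index, instead cause instabilities, such as the chiral plasma instability~\cite{CFJ,JS,AY} and that of an axion in an electric field~\cite{OO}. Yamamoto and Yokokura~\cite{YY} identified these as unstable NG modes. For a purely electric background and a Lorentz-invariant kinetic term, they proved that the number of such modes along the $x^l$ axis is
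\begin{equation}
\Nun=\tfrac12\rank\rho^l ,
\label{YY}
\end{equation}
where $\rho^l$ is the correlator of generators on planes normal to that axis. They left open the case in which both kinds of background are present, and their later work~\cite{YY2} also starts from electric fields. Mixed backgrounds have been studied in particular models~\cite{CFJ,Boskovic,DM}, but we know of no general counting rule. Index theorems for gyroscopic systems~\cite{BJK} do not supply one, since they count unstable modes together with stable modes of negative energy.

In this paper, we obtain the counting rule for arbitrary constant backgrounds, in any dimension and for any form degrees. We also drop the Lorentz invariance of the kinetic term. The main result is \er{main}, and its version in terms of ranks alone is \er{rankrule}. We then show that \er{YY} is an upper bound at every wave number and that friction restores it. Finally, we apply the rules to extensions of the three examples of Ref.~\cite{YY}.

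\section{Comparison with electric and magnetic backgrounds}
We first describe the idea. Both known rules evaluate the correlator of two generators on a hyperplane: a time slice for $\rho^0$ and a static wall for $\rho^l$. A wave with phase velocity $z=\omega/k$ singles out a different hyperplane, its own wave front $x^l=zt$. The correlator on this moving wall is an antisymmetric matrix $\rho(z)$, which is equivalent to $\rho^l-z\rho^0$ for $z\neq0$.

At small $k$, this matrix dominates the equation of motion, and the kinetic term matters only on its kernel. As $k\to0$, the phase velocity must therefore diverge, approach a point where $\rho(z)$ loses rank, or approach a point where the kinetic term degenerates on the kernel. Table~\ref{tab} lists the resulting modes.

\begin{table}[b]
\begin{tabular}{l|l|c}
Limit of $\omega/k$ & Dispersion & Unstable\\
\hline
Infinite, $m\geq0$ & $\omega\sim k^{m/(m+1)}$ & $m$\\
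Nonreal, $z_0$ and $\bar z_0$ & $\omega\simeq z_0k,\ \bar z_0k$ & $1$\\
Real, type A & $\omega\simeq vk$ & $0$\\
Real, rank drop & $\omega-vk\sim k^{1+1/m}$ & $m-1$ or $m$
\end{tabular}
\caption{Modes at small $k$ for a regular kinetic term (Sec.~\ref{sec:finite}). The integer $m$ is the order to which a pair of eigenvalues of the correlator vanishes. The last column counts the unstable modes in each family.}
\label{tab}
\end{table}

The gapped modes of Ref.~\cite{HHY} and the unstable modes of Ref.~\cite{YY} are the cases $m=0$ and $m=1$ of the first row. The usual type-B modes of 0-form symmetries are the case $v=0$, $m=1$ of the last row. In a mixed background, the rank can drop at a velocity $v\neq0$. An unstable mode is then typically replaced by a type-B mode drifting with that velocity. The number of such velocities is not determined by $\rank\rho^0$ and $\rank\rho^l$, so a counting rule has to use the whole family $\rho(z)$.

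\section{Effective theories}
Let $a_I$ be the NG field of a broken $p_I$-form symmetry in $D$ spacetime dimensions, with $0\leq p_I\leq D-2$, and let $f_I=\rmd a_I$. We study the quadratic action
\begin{equation}
S=\frac12\int\rmd^Dx\,\chi(f,f)+\frac12\int f_I\wedge f_J\wedge A_{IJ}.
\label{S}
\end{equation}
The background $A_{IJ}=(-1)^{(p_I+1)(p_J+1)}A_{JI}$ is a $(D-p_I-p_J-2)$-form. Its field strength $\rmd A_{IJ}$ is constant and otherwise arbitrary.

The kinetic term $\chi$ is a constant real quadratic form. Writing $f=\rmd t\wedge{\cal E}+{\cal B}$ with spatial forms ${\cal E}$ and ${\cal B}$, we have
\begin{equation}
\chi(f,f)={\cal E}^TK{\cal E}+2{\cal E}^TX{\cal B}-{\cal B}^TW{\cal B}.
\end{equation}
We assume that $K$ and $W$ are positive definite, so that the energy is positive in the absence of the background. This allows for anisotropy, different velocities for different fields, and magnetoelectric mixing. The action of Ref.~\cite{YY} is the Lorentz-invariant case, in which $K=W=1$ and $X=0$ after the decay constants are absorbed into the fields.

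\section{Counting rule of unstable NG modes}
We take the wave vector along $x=x^l$, with magnitude $k>0$. Let $\Nun(k)$ be the number of frequencies with $\im\omega>0$, counted with multiplicity. The frequencies are algebraic functions of $k$, so this number is constant for sufficiently small $k$. We denote that constant by $\Nun$.

\subsection{Dispersion relations}
For a plane wave $a=u\,\rme^{\rmi k(x-zt)}$, the field strength has amplitude $\rmi k\,\nu\wedge u$, where $\nu=\rmd x-z\,\rmd t$. Define two bilinear forms on the polarizations by
\begin{align}
g(z)(w,u)&=-\chi(\nu\wedge w,\nu\wedge u),
\label{g}\\
\rho(z)(w,u)\,\rmd^Dx&=\sum_{I,J}(-1)^{p_I+p_J}
\nonumber\\
&\qquad\times w_I\wedge\nu\wedge u_J\wedge\rmd A_{IJ}.
\label{rho}
\end{align}
The first is symmetric. The second is antisymmetric because of the exchange property of $A_{IJ}$. After an integration by parts, the variation of the second term in \er{S} is $\sum(-1)^{p_I+p_J}\int\delta a_I\wedge f_J\wedge\rmd A_{IJ}$. The equation of motion is therefore
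\begin{equation}
[k\,g(z)-\rmi\rho(z)]\,u=0.
\label{EOM}
\end{equation}

Both forms vanish when either argument is a pure gauge $\nu\wedge\lambda$. Every polarization is gauge equivalent to exactly one of the form
\begin{equation}
u=\phi+\rmd t\wedge\psi ,
\label{axial}
\end{equation}
where $\phi$ and $\psi$ contain neither $\rmd t$ nor $\rmd x$. We restrict both arguments to this space. No equation is lost, and in particular \er{EOM} includes the Gauss law. The numbers of components of $u$ and of its transverse part $\phi$ are, respectively,
\begin{equation}
{\cal N}=\sum_I\binom{D-1}{p_I},\qquad n=\sum_I\binom{D-2}{p_I}.
\end{equation}
In terms of $(\phi,\psi)$,
\begin{equation}
\rho(z)=\begin{pmatrix}L-zG&C^T\\-C&0\end{pmatrix}.
\label{blocks}
\end{equation}
Here $L$ comes from the components of $\rmd A_{IJ}$ containing $\rmd t$ but not $\rmd x$, $G$ from those containing $\rmd x$ but not $\rmd t$, and $C$ from those containing neither. Thus $L$ is electric, while $G$ and $C$ are magnetic. We write
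\begin{equation}
r(z)=\rank\rho(z),\qquad r=\max_z r(z).
\end{equation}
Both are even, and $r(z)<r$ at only finitely many points.

For $z\neq0$, we may also use the temporal gauge $q=\phi+\rmd x\wedge\psi/z$, which differs from \er{axial} by a pure gauge. Since $\nu\wedge q=\rmd x\wedge\phi-z\,\rmd t\wedge q$, the matrix in \er{EOM} becomes
\begin{equation}
T=k(-z^2K+zY+W_\perp)-\rmi(\rho^l-z\rho^0).
\label{temporal}
\end{equation}
Here $Y$ is real symmetric, $W_\perp$ is positive definite on the transverse block and zero elsewhere, and
\begin{equation}
\rho^l=\begin{pmatrix}L&0\\0&0\end{pmatrix},\qquad
\rho^0=\begin{pmatrix}G&-C^T\\C&0\end{pmatrix}.
\end{equation}

The phase velocities are the roots of
\begin{equation}
\Delta(z,k)=\det[k\,g(z)-\rmi\rho(z)].
\end{equation}
Since $\det T=z^{2({\cal N}-n)}\Delta$ has degree $2{\cal N}$ in $z$, there are $2n$ roots. The matrix is Hermitian for real $z$, so the nonreal roots come in conjugate pairs. Hence
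\begin{equation}
\Nun(k)=n-\tfrac12\,\#\{\text{real roots of }\Delta\}.
\label{realcount}
\end{equation}
Our task is to count the real roots as $k\to0$.

We will use two facts. The first is Rellich's theorem~\cite{Kato}: a Hermitian matrix that depends analytically on one real parameter has analytic eigenvalues and an analytic orthonormal basis of eigenvectors. If the matrix is $\rmi$ times a real antisymmetric matrix of generic rank $r$, the eigenvalues that do not vanish identically form $r/2$ pairs $\pm\lambda_j$. The second fact is elementary.

\smallskip
\noindent(F) \emph{Let a real analytic function $h$ have a zero of order $m\geq1$. For small $k>0$, the equations $h=k$ and $h=-k$ together have $2m$ solutions near that zero. All are simple, and exactly two are real.}
\smallskip

\noindent Indeed, $h=\pm\xi^m$ in a suitable real analytic coordinate $\xi$, and the two equations combine into $\xi^{2m}=k^2$.

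\subsection{Modes with divergent phase velocity}
\label{sec:fast}
With $y=1/z=k/\omega$, \er{temporal} reads
\begin{equation}
T=-z\,[\omega\,{\cal K}(y)-\rmi(\rho^0-y\rho^l)],
\end{equation}
where ${\cal K}=K-yY-y^2W_\perp$ is positive definite for small real $y$. Apply Rellich's theorem to $\rmi M(y)$, where $M={\cal K}^{-1/2}(\rho^0-y\rho^l){\cal K}^{-1/2}$. Write its eigenvalue pairs as
\begin{equation}
\pm\lambda_j(y)=\pm c_jy^{m_j}[1+O(y)],\qquad c_j>0,
\end{equation}
with $0\leq m_1\leq\dots\leq m_{r/2}$. The roots with large $|z|$ are the solutions of $y\lambda_j(y)=\pm k$. By (F), each $j$ gives the $2m_j+2$ frequencies
\begin{equation}
\omega\simeq(c_jk^{m_j})^{1/(m_j+1)}\,\rme^{\rmi\pi s/(m_j+1)},
\label{fast}
\end{equation}
with $s=0,\dots,2m_j+1$. Exactly two of them are real, and $m_j$ are unstable. Thus \emph{exactly $r$ real roots diverge as $k\to0$}.

The integers $m_j$ depend only on the background. To see this, note that the $s$th elementary symmetric function of the $\lambda_j^2$ is the sum of the squared principal $2s\times2s$ Pfaffians of $M$. Hence $m_1+\dots+m_s$ is the lowest order of vanishing among these Pfaffians. They are the components of the $s$th exterior power of a 2-form, so this order is unchanged by an invertible analytic change of basis. We may therefore replace $M$ by $\rho^0-y\rho^l$. Taking $s=r/2$, we find that the number of unstable modes with divergent phase velocity is
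\begin{equation}
N_{\rm fast}=\sum_jm_j=\frac r2-d_{\rm Pf},
\label{Nfast}
\end{equation}
where $d_{\rm Pf}$ is the highest degree in $z$ among the principal $r\times r$ Pfaffians of $\rho^l-z\rho^0$.

\subsection{Modes with finite phase velocity}
\label{sec:finite}
Near any complex $z_0$, an invertible analytic matrix $R(z)$ brings $\rho$ to the normal form
\begin{equation}
R^T\rho R=\bigoplus_{0\leq m<\infty}(z-z_0)^m\varepsilon_m\ \oplus\ 0
\label{normal}
\end{equation}
on a decomposition $V_0\oplus V_1\oplus\dots\oplus V_\infty$ (see the Appendix). Each $\varepsilon_m$ is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $\dim V_\infty={\cal N}-r$. The matrix $R$ can be taken real if $z_0$ is real. Throughout, the determinant and Pfaffian of an empty matrix are one.

The polynomial solutions of $\rho(z)u(z)=0$ form a direct summand of $\mathbb R[z]^{\cal N}$, because the quotient is torsion free. A basis of them is thus a polynomial matrix $U(z)$ whose ${\cal N}-r$ columns are independent at every complex $z$. We define the kinetic term on this kernel by
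\begin{equation}
\Gamma(z)=U(z)^Tg(z)\,U(z).
\end{equation}
By \er{temporal}, $g(z)$ is negative definite at large real $z$, so $\det\Gamma$ is a nonzero polynomial. Let $\wp(z)$ be the greatest common divisor of the principal $r\times r$ Pfaffians of $\rho(z)$. Then
\begin{equation}
\begin{split}
\Delta(z,k)&=k^{{\cal N}-r}[\Delta_0(z)+O(k)],\\
\Delta_0&=\text{const}\times\wp^2\det\Gamma ,
\end{split}
\label{limit}
\end{equation}
with a nonzero constant. The first line holds because all minors of $\rho$ of size greater than $r$ vanish. For the second, expand the determinant in the basis of \er{normal}. Up to a nonvanishing factor, $\Delta_0$ is $(z-z_0)^{\mu}$ times the determinant of the $V_\infty$ block of $R^TgR$, where $\mu=\sum_{m<\infty}m\dim V_m$. The first factor vanishes to the same order as $\wp^2$. The second vanishes to the same order as $\det\Gamma$, since $U$ and the $V_\infty$ columns of $R$ are analytic frames of the same subspace.

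By Hurwitz's theorem, the roots that stay bounded converge to the zeros of $\Delta_0$, with the correct multiplicities. The number of unstable modes with finite phase velocity and $\im\omega\propto k$ is therefore
\begin{equation}
N_{\rm lin}=\#\{\text{zeros of }\wp^2\det\Gamma\text{ with }\im z>0\}.
\label{Nlin}
\end{equation}
Equations~\eqref{Nfast} and \eqref{Nlin} need no further assumption.

It remains to examine the real zeros of $\Delta_0$. Let $v$ be real with $r(v)<r$, and take the normal form at $z_0=v$. Let $g_{\geq m}$ be the restriction of $R(v)^Tg(v)R(v)$ to $V_m\oplus\dots\oplus V_\infty$. Let $g_m$ be the Schur complement of $g_{\geq m+1}$ in $g_{\geq m}$, which is the effective kinetic term on $V_m$. Consider the equation
\begin{equation}
\det(g_m-\rmi\lambda\varepsilon_m)=0,\qquad 1\leq m<\infty .
\label{secular}
\end{equation}
By transposition, its roots come in pairs $\pm\lambda$.

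We call the kinetic term \emph{regular} for the given background and direction if the following conditions hold.
\begin{itemize}
\item[(i)] At each real zero $v$ of $\det\Gamma$, the derivative $\Gamma'(v)$ is definite on $\ker\Gamma(v)$.
\item[(ii)] At each real $v$ with $r(v)<r$, all $g_{\geq m}$ with $m\geq1$ are invertible. Moreover, for each real root $\lambda$ of \er{secular}, the Hermitian form $g_m$ is definite on $\ker(g_m-\rmi\lambda\varepsilon_m)$.
\end{itemize}
Definiteness is automatic for a simple zero or root. Condition (ii) includes $\det\Gamma(v)\neq0$, so the two conditions concern distinct velocities.

We prove three statements in the Appendix. First, under these conditions, all roots that approach a real zero of $\det\Gamma$ are real. Second, the roots that approach a real $v$ with $r(v)<r$ are
\begin{equation}
\omega\simeq vk+\zeta k^{1+1/m},\qquad\zeta^m=\lambda ,
\label{slow}
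\end{equation}
where $\lambda$ runs over the roots of \er{secular}. Such a root is real precisely when $\zeta$ is real. Each real pair $\pm\lambda$ thus gives two real roots. Third, for every background and direction, the kinetic terms that are not regular form a set of measure zero.

We accordingly define, with multiplicities,
\begin{align}
N_{\rm A}&=\tfrac12\,\#\{\text{real zeros of }\det\Gamma\},\\
N_{\rm B}&=\sum_{v,m}\#\{\text{positive roots of \er{secular}}\}.
\end{align}
There are $r+2N_{\rm A}+2N_{\rm B}$ real roots in total. From \er{realcount}, we conclude that \emph{for every constant background and every regular kinetic term,}
\begin{equation}
\boxed{\;\Nun=n-\frac r2-N_{\rm A}-N_{\rm B}.\;}
\label{main}
\end{equation}

Since $\sum_{1\leq m<\infty}\dim V_m=r-r(v)$, we have
\begin{equation}
N_{\rm B}\leq\frac12\sum_{v\in\mathbb R}[r-r(v)],
\end{equation}
with equality if all $g_m$ are definite. For 0-form symmetries with $L=0$, the rank can drop only at $v=0$, where $g$ is positive. Then $N_{\rm B}=\frac12\rank\rho^0$, the usual number of type-B modes~\cite{WM,Hidaka}.

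\subsection{Lorentz-invariant kinetic term}
Suppose now that the kinetic term is that of Ref.~\cite{YY} and that $C=0$. This covers all backgrounds for 0-form symmetries. For higher-form symmetries, it covers all backgrounds whose magnetic components contain $\rmd x$, including the purely electric ones. Here we do not assume regularity.

We have $g=\diag(1-z^2,-1)$ on $(\phi,\psi)$, and $\psi$ decouples. Apply Rellich's theorem to $\rmi(L-zG)$ near a real $v$. Its $n-r$ identically vanishing eigenvalues give $2(n-r)$ roots at $z=\pm1$. The other roots near $v$ solve
\begin{equation}
\lambda_j(z)=\pm k(1-z^2).
\end{equation}
Only the pairs with $\lambda_j(v)=0$ contribute, and there are $\frac12[r-r(v)]$ of them. If $v\neq\pm1$, each gives two real roots by (F). If $v=\pm1$, each gives two roots exactly at $z=v$. After dividing by $1-z^2$, (F) gives two more real roots if $\lambda_j$ vanishes to order at least two, and there are no more otherwise.

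Let $\ell$ be the number of pairs with such a higher-order zero, summed over $v=\pm1$. Including the $r$ roots of Sec.~\ref{sec:fast}, the number of real roots is $r+2(n-r)+\sum_v[r-r(v)]+2\ell$. Hence
\begin{equation}
\boxed{\;\Nun=\frac r2-\frac12\sum_{v\in\mathbb R}[r-r(v)]-\ell ,\;}
\label{rankrule}
\end{equation}
where now $r(v)=\rank(\rho^l-v\rho^0)$.

The correction $\ell$ vanishes unless the rank drops exactly at the speed of light. It can also be written in terms of ranks:
\begin{equation}
\ell=\frac12\sum_{v=\pm1}\left[r+r(v)-\rank\begin{pmatrix}\rho(v)&-\rho^0\\0&\rho(v)\end{pmatrix}\right].
\end{equation}
Indeed, the block matrix represents $\rho(z)$ acting on vectors modulo $(z-v)^2$. An eigenvalue that vanishes to order $0$, $1$, or at least $2$ contributes $2$, $1$, or $0$ to its rank, respectively.

\subsection{Finite wave number and friction}
We return to general $\chi$ and $C$. Add to the temporal-gauge equation a friction term $\sigma\dot q$, with $\sigma$ symmetric and positive definite. For a photon, $\sigma$ is an Ohmic conductivity, and the Gauss law then determines the induced charge density. The frequencies are the zeros of the determinant of
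\begin{equation}
kT-\rmi\omega\sigma=-\omega^2K+\omega(Z-\rmi\sigma)+P,
\end{equation}
where $Z=kY+\rmi\rho^0$ and $P=k^2W_\perp-\rmi k\rho^l$ are Hermitian.

The number of unstable roots equals the number of negative eigenvalues of $P$. This is the Kelvin-Tait-Chetaev theorem~\cite{Zajac,Wimmer}, whose proof we recall because $P$ can be singular here. There is no real root $\omega\neq0$, since the imaginary part of the quadratic form is $-\omega\,q^\dagger\sigma q$. The root $\omega=0$ has multiplicity exactly $\dim\ker P$, since the compression of $Z-\rmi\sigma$ to $\ker P$ is invertible. Hence no root crosses the real axis when $(K,\sigma,Z)$ is deformed linearly to $(1,1,0)$. At the endpoint, setting $\omega=\rmi s$, each eigenvalue $\eta$ of $P$ gives $s^2+s+\eta=0$. This has one growing solution if $\eta<0$ and none otherwise.

Let $\kappa_j$ be the $\frac12\rank\rho^l$ positive eigenvalues of $\rmi W_\perp^{-1/2}LW_\perp^{-1/2}$ on the transverse block. We have shown that
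\begin{equation}
\Nun(k)\big|_{\sigma>0}=\#\{j:\kappa_j>k\}.
\label{friction}
\end{equation}
Any such friction thus restores \er{YY} at small $k$, whatever the magnetic background. A root in the open upper half plane at $\sigma=0$ stays there for small $\sigma$. The frictionless theory therefore obeys
\begin{equation}
\Nun(k)\leq\tfrac12\rank\rho^l\quad\text{for all }k>0 .
\end{equation}
In particular, with or without regularity,
\begin{equation}
N_{\rm fast}+N_{\rm lin}\leq\Nun\leq\tfrac12\rank\rho^l .
\label{bounds}
\end{equation}
For a purely electric background, $d_{\rm Pf}=0$ and the bounds coincide. This extends \er{YY} to every positive kinetic term.

\subsection{Correlation function between symmetry generators}
We finally identify $\rho(v)$ with a correlator. Let $Q_I(\Sigma_I)$ be the broken generator on a closed $(D-p_I-1)$-dimensional surface. Reference~\cite{YY} derives, for any background, the Ward-Takahashi identity
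\begin{equation}
\rmi\langle Q_I(\Sigma_I)Q_J(\Sigma_J)\rangle
=-\!\int\!\rmd A_{IJ}\wedge\delta(\Sigma_I)\wedge\delta(\Omega_J),
\label{WT}
\end{equation}
where $\partial\Omega_J=\Sigma_J$ and $\delta$ denotes the delta-function form. The kinetic term enters that derivation only through a contact term, which is removed by renormalization.

The right-hand side contains no metric. We may thus replace $x$ by $x'=x-vt$, which has unit Jacobian and $\rmd x'=\nu$. Let $w_I$ and $u_J$ be coordinate basis forms without $\rmd x$. Take $\Sigma_I$ to be the pair of oppositely oriented planes $x'=0,-\epsilon$ on which the coordinates appearing in $w_I$ vanish. Take $\Omega_J$ to be the slab $|x'|\leq\epsilon/2$ on which the coordinates appearing in $u_J$ vanish. Then $\delta(\Sigma_I)\wedge\delta(\Omega_J)$ is $w_I\wedge\nu\wedge u_J$ times the delta function of the intersection. Comparison with \er{rho} gives
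\begin{equation}
\frac{\rmi\langle Q_I(\Sigma_I)Q_J(\Sigma_J)\rangle}{\vol(\Sigma_I\cap\Omega_J)}
=(-1)^{D(1+p_I+p_J)}\rho(v)(w_I,u_J),
\end{equation}
where $\vol$ is the coordinate volume. The prefactor amounts to an overall sign and a choice of orientation for each generator.

Hence $\rho(v)$ is the correlator of the broken generators on a wall moving with velocity $v$. Up to such signs, $\rho^l$ and $\rho^0$ are the matrices of Refs.~\cite{YY} and \cite{HHY}. Note that $\rho(0)$ also contains generators labeled by a time index, which supply the block $C$.

\section{Examples}
We now add magnetic backgrounds to the three systems considered in Ref.~\cite{YY}. Coupling constants are absorbed into the backgrounds.

\subsection{Chiral plasma instability with an axion gradient}
Take Maxwell theory in $D=4$ with $\rmd A_{aa}=\beta_0\rmd t+\bs\beta\cdot\rmd\bs x$, where $\beta_0$ is proportional to the chiral chemical potential. Let $\bs\beta_\perp\neq0$. Then $n=r=2$ and the rank never drops. The kernel of $\rho(z)$ is spanned by $\rmd A_{aa}$ itself, which in the gauge \eqref{axial} is $(\phi,\psi)=(\bs\beta_\perp,\beta_0+z\beta_x)$. Thus
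\begin{equation}
\Gamma(z)=(1-z^2)\bs\beta_\perp^2-(\beta_0+z\beta_x)^2 ,
\end{equation}
with discriminant $4\bs\beta_\perp^2(\bs\beta^2-\beta_0^2)$. Equation~\eqref{main} gives $\Nun=1-N_{\rm A}$, which is one for a timelike gradient and zero for a spacelike one. This agrees with the known stability criterion of the model~\cite{CFJ}.

\subsection{Dynamical axion in electric and magnetic fields}
Consider a massless axion $\theta$ and a photon with fields $\bs e$, $\bs b$, coupled to external fields $\bs E$ and $\bs B\neq0$:
\begin{equation}
\begin{split}
{\cal L}={}&\tfrac12[\dot\theta^2-c_\theta^2(\nabla\theta)^2]+\tfrac12(\bs e^2-c^2\bs b^2)\\
&+\theta\,(\bs e\cdot\bs B+\bs b\cdot\bs E).
\end{split}
\end{equation}
Here $n=3$ and $r=2$. The matrix $\rho(z)$ couples $\theta$ to $(\bs a_\perp,\psi)$ through the row $(\bs h,B_x)$, where $\bs h=\bs E\times\hat{\bs x}+z\bs B_\perp$.

For $B_x\neq0$, the rank never drops. The kernel is given by $\theta=0$ and $\psi=-\bs h\cdot\bs a_\perp/B_x$, so $\Gamma=(c^2-z^2)1_2-\bs h\bs h^T/B_x^2$. Its determinant is proportional to $(c^2-z^2)\Pi(z)$, where
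\begin{equation}
\Pi(z)=\bs B^2z^2-2(\bs E\times\bs B)_xz+\bs E_\perp^2-c^2B_x^2 .
\end{equation}
The zeros of $\Pi$ are nonreal precisely when
\begin{equation}
\delta:=(\bs E_\perp\cdot\bs B_\perp)^2+B_x^2(\bs E_\perp^2-c^2\bs B^2)>0 .
\end{equation}
In that case $N_{\rm A}=1$, and there is one unstable mode,
\begin{equation}
\omega\simeq\frac{(\bs E\times\bs B)_x+\rmi\sqrt\delta}{\bs B^2}\,k .
\end{equation}
If $\delta<0$ and the four zeros are distinct, then $N_{\rm A}=2$ and there is none. For $c=c_\theta=1$, these conclusions agree with the dispersion relation $(\omega^2-k^2)^2=k^2\Pi(\omega/k)$ of Ref.~\cite{DM}. The threshold depends on $c$, so the kinetic term cannot be eliminated from the general rule.

For $B_x=0$ and $c=c_\theta=1$, we use \er{rankrule}. The rank drops at a real $v$ if and only if $\bs E\cdot\bs B=0$, and $v$ is then the drift velocity $(\bs E\times\bs B)_x/\bs B^2$. Hence $\Nun=0$ for crossed fields and $\Nun=1$ otherwise, however weak the electric field is.

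\subsection{Unstable NG modes from 0-form symmetry breaking}
For $n$ scalar fields, $L$ and $G$ are arbitrary antisymmetric matrices. Unless stated otherwise, we take the Lorentz-invariant kinetic term. Below, $a$ and $b$ are nonzero constants, and we list the nonzero entries $\rho_{IJ}$ with $I<J$.

For two fields with $\rho_{12}=b-az$, the rank drops at $v=b/a$. Thus $\Nun=0$, although $\frac12\rank\rho^l=1$. The exact relation $\omega^2-k^2=\pm(bk-a\omega)$ confirms this and gives the drifting type-B mode
\begin{equation}
\omega\simeq vk\pm(1-v^2)k^2/a .
\end{equation}
For $|b|>|a|$, an instability remains in the window $\bigl|2k-|b|\bigr|<\sqrt{b^2-a^2}$, which does not reach $k=0$. If the two fields have velocities $c_1<|v|<c_2$, then $g_1=\diag(c_1^2-v^2,c_2^2-v^2)$ is indefinite. In that case $N_{\rm B}=0$, and \er{main} gives one unstable mode with $\im\omega\propto k^2$.

For three fields with $\rho_{13}=-az$ and $\rho_{23}=b$, the rank is always two and $\Nun=1$. The coupled modes obey $(\omega^2-k^2)^2=a^2\omega^2+b^2k^2$, so the unstable one has $\omega\simeq\rmi|b/a|k$.

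For four fields, take $\rho_{12}=-az$, $\rho_{34}=b'-a'z$, and $\rho_{13}=\rho_{24}=b$. Then
\begin{equation}
\Pf\rho(z)=aa'z^2-ab'z-b^2 .
\end{equation}
If $a'\neq0$, both $\rho^0$ and $\rho^l$ have rank four. Nevertheless, \er{rankrule} gives $\Nun=0$ for two distinct real zeros and $\Nun=2$ for nonreal zeros. A double zero at $v\neq\pm1$ gives $\Nun=1$, with $\im\omega\propto k^{3/2}$. If $a'=b'=0$, then $(m_1,m_2)=(0,2)$ in Sec.~\ref{sec:fast}. The exact relation is
\begin{equation}
(\omega^2-k^2)^2-b^2k^2=\pm a\omega(\omega^2-k^2),
\end{equation}
and its two unstable roots are
\begin{equation}
\omega\simeq|b^2/a|^{1/3}k^{2/3}\,\rme^{\rmi\pi s/3},\qquad s=1,2,
\end{equation}
in agreement with \er{fast}.

Finally, let $L$ and $G$ be generic. For even $n$, the Pfaffian has $n/2$ simple zeros, and $\Nun$ is the number of nonreal ones. For odd $n$, antisymmetric matrices of rank less than $n-1$ have codimension three, so a generic line misses them. Hence $\Nun=(n-1)/2$, however strong the magnetic background is.

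\section{Discussions}
The rules for type-B modes and for unstable modes are two limits of one statement about the correlator on a moving wall. This gives the classification in mixed backgrounds that was left open in Ref.~\cite{YY}. Equation~\eqref{friction} shows that the stabilization by a magnetic background is gyroscopic, since friction undoes it. A related effect is the Landau instability of quadratically dispersing NG modes at arbitrarily small superflow, found holographically in Ref.~\cite{Amado}.

Our results have three limitations. First, for a nonregular kinetic term not covered by \er{rankrule}, we have not counted the modes with $\im\omega=o(k)$. Equations~\eqref{Nfast}, \eqref{Nlin}, and \eqref{bounds} still hold there. Such cases include thresholds like $\delta=0$, at which $\Nun$ jumps. Second, the frictionless rules concern small $k$. Windows of instability at finite $k$ are constrained only by the upper bound. Third, we have used the quadratic action with a fixed background. It would be interesting to learn whether the new modes relax the background in the way found for electric fields in Ref.~\cite{YY2}.

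\appendix
\onecolumngrid

\section{Derivation of the statements in Sec.~\ref{sec:finite}}
The rescaling below adapts Lidskii's method for multiple eigenvalues~\cite{Lidskii,MBO}. Perturbations of singular pencils are studied in Ref.~\cite{DDM}, and the use of definite forms to keep eigenvalues real is standard in the theory of Krein signatures~\cite{GLR}. We give all the arguments that we need.

\subsection{Normal form}
If $\rho$ does not vanish identically, choose an entry with the lowest order of vanishing $m$ at $z_0$ and move it to position $(1,2)$. Rescale the first basis vector so that this entry equals $(z-z_0)^m$. All other entries are divisible by it. We can thus clear the rest of the first two rows and columns by adding analytic multiples of the first two basis vectors to the others. Repeating this on the remaining block gives \er{normal}. All steps are real when $z_0$ is real.

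\subsection{Persistence of real roots}
Let the matrices $H_\tau(\zeta)$ be holomorphic near a real point $\zeta_0$ and Hermitian for real $\zeta$. Assume that they converge uniformly to $H_0$ as $\tau\to0^+$. Suppose that $H_0'(\zeta_0)$ is definite on $\ker H_0(\zeta_0)$, and let $s$ be the dimension of this kernel. We claim that, for small $\tau$, $\det H_\tau$ has exactly $s$ zeros near $\zeta_0$ and that all of them are real.

The Schur complement of $H_0$ onto the kernel is
\begin{equation}
(\zeta-\zeta_0)\,H_0'(\zeta_0)\big|_{\ker}+O\bigl((\zeta-\zeta_0)^2\bigr).
\end{equation}
Hence $\det H_0$ has a zero of order $s$, and the number of negative eigenvalues of $H_0$ changes by $s$ across $\zeta_0$. Fix a small disk around $\zeta_0$. For small $\tau$, it contains exactly $s$ zeros of $\det H_\tau$ by Hurwitz's theorem. The numbers of negative eigenvalues of $H_\tau$ at the two ends of its real diameter still differ by $s$. At any real point, this number changes by at most the dimension of the kernel, which is at most the order of the zero of the determinant. All $s$ zeros therefore lie on the diameter.

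\subsection{Roots near a real zero of $\det\Gamma$}
Here $r(v)=r$, so the normal form contains only $V_0$ and $V_\infty$. Multiply the $V_\infty$ rows and columns of $R^T(kg-\rmi\rho)R$ by $k^{-1/2}$. As $k\to0$, the result converges uniformly near $v$ to $(-\rmi\varepsilon_0)\oplus\Gamma(z)$, up to a real analytic change of frame in $V_\infty$. Condition (i) is invariant under such a change. The claim above then shows that all roots near $v$ are real.

\subsection{Roots near a real velocity with $r(v)<r$}
Fix $m\geq1$ with $V_m\neq0$, and set $k=\tau^m$ and $z=v+\tau\zeta$. Multiply the $V_j$ rows and columns of $R^T(kg-\rmi\rho)R$ by $\tau^{-\min(j,m)/2}$. The $(j,j')$ block of the kinetic term then carries the factor
\begin{equation}
\tau^{\,m-[\min(j,m)+\min(j',m)]/2},
\end{equation}
which tends to zero unless $j,j'\geq m$. The $V_j$ block of $\rho$ becomes $\tau^{j-\min(j,m)}\zeta^j\varepsilon_j$, which tends to zero for $j>m$. The rescaled matrix thus converges, uniformly on compact sets of $\zeta$, to
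\begin{equation}
\bigoplus_{j<m}(-\rmi\zeta^j\varepsilon_j)\ \oplus\ \bigl[g_{\geq m}-\rmi\zeta^m(\varepsilon_m\oplus0)\bigr].
\end{equation}
Since $g_{\geq m+1}$ is invertible, a constant real triangular change of basis, which preserves $\varepsilon_m\oplus0$, turns this into
\begin{equation}
H_0(\zeta)=\bigoplus_{j<m}(-\rmi\zeta^j\varepsilon_j)\ \oplus\ (g_m-\rmi\zeta^m\varepsilon_m)\ \oplus\ g_{\geq m+1}.
\end{equation}

By condition (ii), $g_m$ is invertible, so \er{secular} has $\dim V_m$ roots, all nonzero. Thus $\det H_0$ has $m\dim V_m$ nonzero zeros, given by $\zeta^m=\lambda$. By Hurwitz's theorem, they yield the same number of roots of the form \eqref{slow}. Different values of $m$ give different scales for $z-v$, and hence different roots. The total, $\sum_m m\dim V_m$, is the order of the zero of $\Delta_0$ at $v$, because $\det\Gamma(v)\neq0$. We have therefore found all roots that approach $v$.

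A nonreal $\zeta$ gives nonreal roots for small $k$. If $\zeta\neq0$ is real and $u\in\ker H_0(\zeta)$, then $g_mu=\rmi\zeta^m\varepsilon_mu$, and
\begin{equation}
u^\dagger H_0'(\zeta)\,u=-\rmi m\zeta^{m-1}u^\dagger\varepsilon_mu=-\frac m\zeta\,u^\dagger g_mu .
\end{equation}
This form is definite by (ii). The corresponding roots are real by the claim above.

\subsection{Almost every kinetic term is regular}
Fix the background and the direction. The positive kinetic terms form an open subset of the space of quadratic forms $\chi$. For each real $v$, the map $u\mapsto\nu\wedge u$ is injective on the polarizations \eqref{axial}. By \er{g}, the linear map $\chi\mapsto g(v)$ is therefore onto the real symmetric ${\cal N}\times{\cal N}$ matrices.

Condition (ii) concerns finitely many velocities, and neither they nor $R$ depend on $\chi$. It holds if the determinants of the $g_{\geq m}$ and the discriminants of \er{secular} are nonzero. These are finitely many rational functions of $g(v)$. None of them vanishes identically, as the choice $R^TgR=\diag(1,1,2,2,3,3,\dots)$ shows. Hence (ii) fails only on a set of measure zero.

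For condition (i), note that $U(v)$ has independent columns, so the map $(\chi,v)\mapsto\Gamma(v)$ is a submersion. The parametric transversality theorem~\cite{GP} states that, if a smooth family of maps is jointly transverse to a submanifold, then almost every member is transverse to it. Symmetric matrices of corank $s$ form a submanifold of codimension $s(s+1)/2$. For almost every $\chi$, the curve $v\mapsto\Gamma(v)$ thus avoids corank $s\geq2$ and meets corank one transversally. All real zeros of $\det\Gamma$ are then simple, which implies (i).

\twocolumngrid
\end{document}
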